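\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\chr}{char}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fin}{\mathcal{F}}
\newcommand{\FI}{\mathcal{FI}}
\newcommand{\ncFin}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hm}{H_{\mathfrak{m}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
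\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Transfer structures on configuration spaces of closed manifolds]{Transfer structures on cohomology of configuration spaces of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed connected smooth manifold of dimension at least two, with Euler characteristic $\chi$. We show that the cohomology $H^i(\PConf^n M,k)$ of its ordered configuration spaces is a module over a category $\T_\chi$ of injections and transfers. No vector field is required. In characteristic zero, the representation theory of $\T_\chi$ shows that the dimension and character of $H^i(\PConf^n M,k)$ are polynomial for all $n>\chi$. This range is independent of $i$, and it is sharp for every positive even $\chi$. When $\chi<0$ the cohomology is a projective $\FI$-module, as is the rational cohomology of $\mathcal{M}_{g,n}$ for $g\geq 2$. We also construct the action of noncommutative finite sets, found by Ellenberg and Wiltshire-Gordon when $\chi=0$, assuming only that $\chi$ vanishes in $k$ (surfaces in characteristic two excepted).
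\end{abstract}

\maketitle

For a manifold $M$ and a finite set $S$, let $\PConf^S M$ be the space of injections $S\to M$. We write $\PConf^n M$ when $S=[n]=\{1,\ldots,n\}$, and $\Conf^n M=(\PConf^n M)/S_n$ for the unordered configuration space. Forgetting and relabeling points makes $S\mapsto H^i(\PConf^S M,k)$ a module over the category $\FI$ of finite sets and injections.

By work of Church \cite{Church}, Church--Ellenberg--Farb \cite{CEF}, and Church--Ellenberg--Farb--Nagpal \cite{CEFN}, the dimension of $H^i(\PConf^n M,k)$ is eventually a polynomial in $n$. For open $M$ the polynomial is correct for every $n$ \cite{CEF}. For closed $M$, several authors have estimated where polynomiality begins. Church--Miller--Nagpal--Reinhold \cite{CMNR} obtain the range $n>8i-2$, and the stable ranges have been improved by Miller--Wilson \cite{MW} and Bahran \cite{Bahran}. Bahran's range is $n\geq 2\delta-1$, where $\delta$ is an explicit bound for the degree of the polynomial. All these ranges grow linearly with $i$.

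Ellenberg and Wiltshire-Gordon \cite{EWG} obtained a range independent of $i$ for a special class of manifolds. They use the category $\ncFin$ of noncommutative finite sets \cite{PR}, in which a morphism is a map of finite sets with a linear order on each fiber, and the fibers of a composite are ordered lexicographically. Their main theorem says that if $M$ is orientable and has a nowhere-vanishing vector field, then $H^i(\PConf^\bullet M,k)$ is a finitely generated $\ncFin$-module. They deduce polynomiality for all $n>0$. A closed connected manifold has such a vector field only if its Euler characteristic is zero.

In this paper we remove the vector field hypothesis. We allow vector fields to have zeros, and we add a point to a configuration by summing over those zeros. The Euler characteristic then enters as a parameter in the category that acts.

Fix a field $k$ and an integer $t$. For a finite set $S$ and distinct $a,b\notin S$, let $\iota_a\colon S\to S\cup a$ be the inclusion, and let $r_{a,b}\colon S\cup a\to S\cup b$ be the bijection that is the identity on $S$. The \textbf{transfer category} $\T_t$ is the $k$-linear category generated by $\FI$ together with morphisms $\tau_a\colon S\cup a\to S$, subject to the relations
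\begin{align}
\tau_{\sigma(a)}\,\sigma&=\sigma|_S\,\tau_a &&\text{for every bijection $\sigma$ with domain $S\cup a$,}\tag{T0}\label{T0}\\
\tau_a\iota_a&=(t-|S|)\cdot\id &&\text{as morphisms $S\to S$,}\tag{T1}\label{T1}\\
\tau_a\iota_b&=\iota_b\tau_a-r_{a,b} &&\text{as morphisms $S\cup a\to S\cup b$.}\tag{T2}\label{T2}
\end{align}
A $\T_t$-module is a linear functor from $\T_t$ to $k$-vector spaces.

We need two more pieces of notation, both in characteristic zero. If $t\geq 0$ and $W$ is a representation of $S_t$, then $I(W)$ denotes the $\FI$-module with
\[
I(W)[n]=W^{S_{t-n}}\quad (n\leq t),\qquad I(W)[n]=0\quad (n>t);
\]
see Example~\ref{ex:I}. If $V$ is a finitely generated $\FI$-module, then $\Omega V$ denotes the kernel of its projective cover. Our standing assumption is:
\begin{equation}
\text{$M$ is smooth, closed, and connected, of dimension $d\geq 2$ and Euler characteristic $\chi$.}\tag{$\ast$}\label{assume}
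\end{equation}

\begin{thm}\label{thm:main}
Let $M$ satisfy \eqref{assume}, let $k$ be a field, and let $i\geq 0$. The finitely generated $\FI$-module $V=H^i(\PConf^\bullet M,k)$ extends to a $\T_\chi$-module. If $k$ has characteristic zero, then:
\begin{enumerate}[(a)]
\item when $\chi<0$, the $\FI$-module $V$ is projective;
\item when $\chi\geq 0$, there are finite-dimensional representations $W_0,\ldots,W_r$ of $S_\chi$, a projective $\FI$-module $Q$, and an isomorphism of $\FI$-modules
\[
V\;\cong\;Q\oplus I(W_0)\oplus\Omega I(W_1)\oplus\cdots\oplus\Omega^r I(W_r).
\]
\end{enumerate}
\end{thm}

\begin{rem}
Up to sign, $\tau_a$ acts by the Becker--Gottlieb transfer \cite{BG} of the bundle that forgets the point $a$. Relation \eqref{T1} is the basic property of that transfer, and \eqref{T2} is an instance of its additivity \cite{Dold,BM}. Our contribution is to show that the two relations together control the local cohomology of an $\FI$-module. The dichotomy between $t<0$ and $t\geq 0$ is modeled on Deligne's category $\mathrm{Rep}(S_t)$ and on its Schur--Weyl dual, the parabolic category $\mathcal{O}$ studied by Entova-Aizenbud \cite{EA}, although we use no results from that theory. When $\chi=0$, the modules $\Omega^jI(k)$ are the modules $D_j$ of Wiltshire-Gordon \cite{WG}.
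\end{rem}

Our second theorem concerns the category $\ncFin$ itself. It finds the exact hypothesis under which $\ncFin$ acts on the cohomology rings. Write $\Fin$ for the category of finite sets and all maps.

\begin{thm}\label{thm:N}
Let $M$ satisfy \eqref{assume} and be orientable over $k$, and suppose $(d,\chr k)\neq(2,2)$. The functor $H^*(\PConf^\bullet M,k)$ from $\FI$ to graded $k$-algebras extends to $\ncFin$ if and only if $\chi=0$ in $k$. In that case each $H^i(\PConf^\bullet M,k)$ is a finitely generated $\ncFin$-module, and if $\chr k\neq 2$ the action can be chosen to factor through $\Fin$.
\end{thm}

\begin{rem}
In \cite{EWG}, the $\ncFin$-action requires one nowhere-vanishing vector field, and the $\Fin$-action requires two independent ones. Theorem~\ref{thm:N} applies to manifolds with none, such as $\mathbb{CP}^2$ in characteristic $3$. In characteristic zero, Pagaria \cite{Pagaria} gives an $\Fin$-action on the Kri\v{z} model of a smooth projective variety with $\chi=0$, and Idrissi \cite{Idrissi} gives a related operadic structure on the Lambrechts--Stanley model when $\chi=0$.
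\end{rem}

\begin{cor}\label{cor:dims}
Let $M$ satisfy \eqref{assume}, and let $k$ have characteristic zero. For each $i$ there is a polynomial $P_i$ such that
\begin{equation}\label{eq:poly}
\dim H^i(\PConf^n M,k)=P_i(n)
\end{equation}
for all nonnegative integers $n>\chi$. In characteristic $p$, the same holds if $p>8i-\chi$. If $p$ divides $\chi$ and $M$ is as in Theorem~\ref{thm:N}, then \eqref{eq:poly} holds for all $i$ and all $n>0$.
\end{cor}

\begin{rem}
For $M=S^2$ the rational range is $n\geq 3$, which explains the failure at $n=1,2$ observed in \cite{EWG}. For a surface of genus at least two there are no exceptional values of $n$ at all. In Proposition~\ref{prop:sharp} we exhibit, for every positive even $\chi$, a manifold for which \eqref{eq:poly} fails at $n=\chi$. We do not know whether there is a range independent of $i$ in a fixed characteristic $p$ not dividing $\chi$.
\end{rem}

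The failure of polynomiality for $n\leq\chi$ is also tightly constrained. Recall that a \emph{character polynomial} is a polynomial in the class functions $X_1,X_2,\ldots$, where $X_j$ counts the $j$-cycles of a permutation.

\begin{cor}\label{cor:char}
Let $M$ satisfy \eqref{assume}. For each $i$ there is a character polynomial $P_i$ that equals the character of $H^i(\PConf^n M,\Q)$ for all nonnegative $n>\chi$. If $\chi\geq0$, there is a single virtual representation $W$ of $S_\chi$, depending on $i$, such that for every $0\leq n\leq\chi$ the character of $H^i(\PConf^n M,\Q)$ is $P_i$ plus the character of $W^{S_{\chi-n}}$.
\end{cor}

The rational Betti numbers of $\Conf^n M$ are nondecreasing in $n$ when $M$ has a nowhere-vanishing vector field \cite{EWG}. Yameen \cite{Yameen} proves the same for nonorientable manifolds, and asks what happens for closed orientable manifolds with $\chi\neq 0$. We show that a decrease can occur only in an explicit finite window.

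\begin{cor}\label{cor:monotone}
Let $M$ satisfy \eqref{assume}. Unless $\chi/2\leq n<\chi$, we have
\[
\dim H^i(\Conf^n M,\Q)\leq\dim H^i(\Conf^{n+1}M,\Q)
\]
for every $i$. In particular, the inequality holds for all $n$ if $\chi\leq 1$.
\end{cor}

Our construction works in families, and so applies to moduli spaces of curves. Here Jim\'enez Rolland \cite{JR1,JR2} has proved finite generation, with stable ranges linear in $i$.

\begin{cor}\label{cor:Mgn}
For $g\geq 2$ and $i\geq 0$, the $\FI$-module $H^i(\mathcal{M}_{g,\bullet},\Q)$ is projective. Hence one character polynomial gives the character of $H^i(\mathcal{M}_{g,n},\Q)$ for all $n\geq 0$.
\end{cor}

\section{Representation theory of $\T_t$}\label{sec:rep}

In this section we derive parts (a) and (b) of Theorem~\ref{thm:main} from the existence of the $\T_\chi$-action, and deduce Corollaries~\ref{cor:dims}, \ref{cor:char}, and \ref{cor:monotone} from the two theorems. The action is constructed in \S\ref{sec:zeros} and \S\ref{sec:main}, and Theorem~\ref{thm:N} is proved in \S\ref{sec:N}.

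\subsection{Local cohomology}
For a representation $U$ of $S_m$, the \emph{induced} $\FI$-module $\Ind(U)$ is given by $S\mapsto k\FI([m],S)\otimes_{kS_m}U$. Its dimension at $[n]$ is $\binom nm\dim U$ for all $n\geq 0$. A module is \emph{semi-induced} if it has a finite filtration with induced quotients. In characteristic zero, the finitely generated semi-induced modules are the finite sums of finitely generated induced modules. These are also the finitely generated projectives, and their characters are given by character polynomials for all $n\geq 0$ \cite[\S\S2.2, 4.1]{CEF}.

An element of an $\FI$-module $V$ is \emph{torsion} if some injection kills it. Write $\Gamma V$ for the torsion submodule. The \emph{local cohomology} functors $\Hm^j$, introduced by Sam--Snowden \cite{SS}, are the right derived functors of $\Gamma$. We use two known facts, valid over any field.
\begin{enumerate}[(F1)]
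\item Submodules of finitely generated $\FI$-modules are finitely generated \cite[Theorem A]{CEFN}.
\item All local cohomology of a finitely generated semi-induced module vanishes. For any finitely generated $V$, there is a finite complex of finitely generated $\FI$-modules
\[
0\to V=Q^0\to Q^1\to\cdots\to Q^N\to 0,
\]
with $Q^j$ semi-induced for $j\geq 1$, such that $H^j(Q^\bullet)\cong\Hm^j(V)$ for all $j\geq0$. See \cite{Nagpal}, \cite[Theorem E]{LR}, and \cite[Theorem 2.10]{CMNR}.
\end{enumerate}
In particular, $\bigoplus_j\Hm^j(V)$ is finitely generated and torsion, so it vanishes on all large sets. If it is nonzero, the largest $n$ at which it is nonzero is the \emph{local degree} of $V$. Taking Euler characteristics in (F2) gives an equality in the Grothendieck group of $kS_n$-modules,
\begin{equation}\label{eq:euler}
V[n]=\sum_{j\geq 1}(-1)^{j-1}Q^j[n]+\sum_{j\geq 0}(-1)^j\Hm^j(V)[n].
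\end{equation}

\subsection{Transfers pass to local cohomology}
Let $\Sigma V$ be the shift of $V$, given by $S\mapsto V(S\sqcup *)$. Because of the last term in \eqref{T2}, the transfer $\Sigma V\to V$ is not a map of $\FI$-modules. We therefore interpret it as a splitting of an extension.

For an $\FI$-module $V$, set $(JV)(S)=V(S\sqcup *)\oplus V(S)$. An injection $f\colon S\to S'$ acts by
\[
f_*(y,z)=\Big((f\sqcup *)_*y,\;\; f_*z-\sum_{b\in S'\setminus f(S)}f^b_*y\Big),
\]
where $f^b\colon S\sqcup *\to S'$ extends $f$ by $*\mapsto b$. This is functorial, because for $g\colon S'\to S''$ the set $S''\setminus gf(S)$ is the disjoint union of $g(S'\setminus f(S))$ and $S''\setminus g(S')$. The functor $J$ is exact. Define natural maps $\alpha,\beta\colon V\to JV$ by
\[
\alpha(z)=(0,z),\qquad\beta(z)=\big(\iota z,\,(t-|S|)z\big)\qquad\text{for }z\in V(S),
\]
where $\iota\colon S\to S\sqcup *$ is the inclusion. Both are maps of $\FI$-modules. For $\beta$, this holds because each of the $|S'|-|S|$ terms $f^b_*\iota z$ equals $f_*z$. There is a natural exact sequence
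\begin{equation}\label{eq:J}
0\to V\xrightarrow{\;\alpha\;}JV\to\Sigma V\to 0.
\end{equation}

\begin{lem}\label{lem:split}
Extensions of an $\FI$-module $V$ to a $\T_t$-module correspond to maps of $\FI$-modules $\rho\colon JV\to V$ with $\rho\alpha=\id$ and $\rho\beta=0$.
\end{lem}
\begin{proof}
A family of linear maps $\rho$ with $\rho\alpha=\id$ has the form $\rho(y,z)=z-\tau y$, for unique maps $\tau\colon V(S\sqcup *)\to V(S)$. It commutes with bijections exactly when $\tau$ does, and then $\tau$ determines maps $\tau_a$ satisfying \eqref{T0}. We have
\[
\rho(\iota_b(y,z))=\iota_bz-r_{*,b}\,y-\tau\iota_by,\qquad \iota_b\rho(y,z)=\iota_bz-\iota_b\tau y.
\]
So $\rho$ commutes with the maps $\iota_b$ exactly when \eqref{T2} holds. These maps and the bijections generate $\FI$. Finally, the equation $\rho\beta=0$ is \eqref{T1}.
\end{proof}

\begin{prop}\label{prop:inherit}
If $V$ is a $\T_t$-module, then each $\FI$-module $\Hm^j(V)$ extends to a $\T_t$-module.
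\end{prop}
\begin{proof}
The functor $\Sigma$ has an exact left adjoint, which sends $U$ to $S\mapsto\bigoplus_{a\in S}U(S\setminus a)$. So $\Sigma$ preserves injectives, and by \eqref{eq:J} so does $J$.

Next, $\Sigma$ preserves torsion modules and torsion-free modules. Both classes are closed under extensions, so $J$ preserves them too. Applying $J$ to $0\to\Gamma U\to U\to U/\Gamma U\to 0$, we see that $\Gamma JU=J\Gamma U$ inside $JU$, for every $U$.

Let $V\to E^\bullet$ be an injective resolution of $\FI$-modules. Then $JV\to JE^\bullet$ is an injective resolution, and the maps $\alpha,\beta\colon E^\bullet\to JE^\bullet$ lift the corresponding maps for $V$. Hence
\[
\Hm^j(JV)=H^j(J\Gamma E^\bullet)=J\Hm^j(V),
\]
and this identifies $\Hm^j(\alpha)$ and $\Hm^j(\beta)$ with the maps $\alpha$ and $\beta$ of the module $\Hm^j(V)$. If $\rho$ satisfies the conditions of Lemma~\ref{lem:split} for $V$, then $\Hm^j(\rho)$ satisfies them for $\Hm^j(V)$.
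\end{proof}

\subsection{Torsion modules}

\begin{exmp}\label{ex:I}
Let $t\geq 0$, and let $W$ be a representation of $S_t$. Define $I(W)(S)$ to be the space of $S_t$-equivariant functions $\varphi\colon\FI(S,[t])\to W$, with $(f_*\varphi)(g)=\varphi(gf)$. Since $\FI([n],[t])=S_t/S_{t-n}$ for $n\leq t$, this has the values given in the introduction. We have
\[
\Hom_{\FI}(V,I(W))=\Hom_{S_t}(V[t],W),
\]
so $I(W)$ is an injective $\FI$-module in characteristic zero; compare \cite{SS}.

Let $(\tau_a\varphi)(g)$ be the sum of $\varphi(g')$ over all injections $g'\colon S\cup a\to[t]$ extending $g$. Relation \eqref{T1} holds because there are $t-|S|$ extensions. Relation \eqref{T2} holds because the presence of $b$ excludes exactly the extension with $g'(a)=g(b)$. So $I(W)$ is a $\T_t$-module.
\end{exmp}

\begin{lem}\label{lem:torsion}
Let $V$ be a nonzero $\T_t$-module that vanishes on all large sets, and let $h$ be the largest integer with $V[h]\neq 0$. Then $h=t$ in $k$. If $k$ has characteristic zero, then $t\geq 0$ and $V\cong I(V[t])$.
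\end{lem}
\begin{proof}
The map $\iota_a$ is zero on $V[h]$, so the first claim follows from \eqref{T1}.

In characteristic zero we get $h=t$. Put $W=V[t]$, and let $u\colon V\to I(W)$ be the map of $\FI$-modules given by $u(y)(g)=g_*y$. It is an isomorphism on sets of size at least $t$. We claim that
\[
\delta_a=u\tau_a-\tau_au\colon V(S\cup a)\to I(W)(S)
\]
is zero. This is clear for $|S|\geq t$, since the source vanishes. By \eqref{T2} we have $\iota_b\delta_a=\delta_a\iota_b$, and $\iota_b$ is injective on $I(W)(S)$ when $|S|<t$. The claim follows by downward induction on $|S|$.

So the kernel and cokernel of $u$ are $\T_t$-modules vanishing on all sets of size at least $t$. By the first claim, both are zero.
\end{proof}

\subsection{The structure theorem}

\begin{thm}\label{thm:structure}
Let $V$ be a $\T_t$-module that is finitely generated over $\FI$. Either $V$ has no local cohomology, or its local degree equals $t$ in $k$.

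Suppose $k$ has characteristic zero. If $t<0$, then $V$ is a projective $\FI$-module. If $t\geq 0$, then $\Hm^j(V)\cong I(W_j)$ for finite-dimensional representations $W_j$ of $S_t$, almost all zero, and $V\cong Q\oplus\bigoplus_j\Omega^jI(W_j)$ as $\FI$-modules, with $Q$ projective.
\end{thm}
\begin{proof}
The statements about local cohomology follow from Proposition~\ref{prop:inherit} and Lemma~\ref{lem:torsion}. In characteristic zero they show that every $\Hm^j(V)$ is injective, and is zero if $t<0$. It remains to prove the following claim in characteristic zero: if $V$ is a finitely generated $\FI$-module whose local cohomology modules are injective, then $V$ is the sum of a projective and $\bigoplus_j\Omega^j\Hm^j(V)$.

We induct on the least $r\geq0$ such that $\Hm^j(V)=0$ for all $j\geq r$. If $r=0$, the complex in (F2) is exact and its terms $Q^1,\ldots,Q^N$ are projective. It therefore splits, and $V$ is projective.

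Let $r>0$. Since $\Gamma V$ is injective, $V=\Gamma V\oplus V'$, where $V'$ is torsion-free and has the same higher local cohomology as $V$. By (F2) there is an exact sequence
\[
0\to V'\to Q'\to C\to 0
\]
with $Q'$ finitely generated and projective. Then $\Hm^j(C)\cong\Hm^{j+1}(V)$ for $j\geq 0$. By induction, $C$ is the sum of a projective and $\bigoplus_j\Omega^j\Hm^{j+1}(V)$. The kernel $V'$ of $Q'\to C$ is the sum of a projective and $\Omega C$. Since $\Omega$ preserves direct sums and kills projectives, the claim follows.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:dims} and \ref{cor:char} on polynomiality]
Apply \eqref{eq:euler} to $V=H^i(\PConf^\bullet M,k)$. The first sum has polynomial dimension for all $n\geq 0$, and polynomial character if $\chr k=0$. In characteristic zero, Theorem~\ref{thm:structure} shows that the second sum vanishes for $n>\chi$. For $n\leq\chi$ it equals $W^{S_{\chi-n}}$, where $W=\sum_j(-1)^jW_j$.

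In characteristic $p$, suppose that $V$ has local degree $h>\chi$, with $h\geq0$. Theorem~\ref{thm:structure} gives $h\equiv\chi\pmod p$, so $h\geq\chi+p$. But $h\leq\max(-1,8i-2)$ by \cite[Application A]{CMNR}, so this is impossible when $p>8i-\chi$. For such $p$ the second sum in \eqref{eq:euler} again vanishes for $n>\chi$.

The last sentence of Corollary~\ref{cor:dims} follows from Theorem~\ref{thm:N}, since the dimension of a finitely generated $\ncFin$-module is polynomial for $n>0$ \cite[\S1]{EWG}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monotone} on unordered configuration spaces]
Let $V=H^i(\PConf^\bullet M,\Q)$, so that $H^i(\Conf^nM,\Q)=V[n]^{S_n}$. For any $\FI$-module $U$, summing over all injections $[n]\to[n+1]$ gives a natural map $U[n]^{S_n}\to U[n+1]^{S_{n+1}}$. If $U=\Q\FI([m],-)$, the source is spanned by the sum of all injections $[m]\to[n]$, and the map is injective by positivity. It is therefore injective for every submodule of a projective. This covers every summand of $V$ in Theorem~\ref{thm:main} except $I(W_0)$.

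Let $m_s$ be the multiplicity in $W_0$ of the irreducible representation indexed by $(\chi-s,s)$. By Young's rule, for $n\leq\chi$ we have
\[
\dim I(W_0)[n]^{S_n}=\dim W_0^{S_n\times S_{\chi-n}}=\sum_{s\leq\min(n,\chi-n)}m_s.
\]
This does not decrease from $n$ to $n+1$ when $2n<\chi$. Moreover $m_0=\dim I(W_0)[0]=0$, because $V[0]=0$ for $i>0$ and $V$ is constant for $i=0$. So $I(W_0)[n]^{S_n}=0$ for all $n\geq\chi$.
\end{proof}

\subsection{Sharpness}

\begin{prop}\label{prop:sharp}
Let $t\geq 2$ be even, and let $M$ be the connected sum of $t/2-1$ copies of $S^t\times S^t$ (so $M=S^4$ if $t=2$). Then $\chi(M)=t$, and there is an integer $c$ such that
\[
\dim H^{t^2}(\PConf^nM,\Q)=c\binom nt+\begin{cases}1&\text{if }n\in\{t-1,t\},\\0&\text{otherwise.}\end{cases}
\]
\end{prop}
\begin{proof}
Write $A=H^*(M,\Q)=\Q\oplus H\oplus\Q\omega$, where $H$ has a basis $e_1,\ldots,e_{t-2}$ in degree $t$. The diagonal class is $\Delta=1\otimes\omega+\delta+\omega\otimes 1$, with $\delta\in H\otimes H$.

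We use the spectral sequence of \cite[Theorems 1 and 2]{Totaro}, which converges to $H^*(\PConf^nM,\Q)$. Its term $E_2^{p,q}$ vanishes unless $t\mid p$ and $q=(2t-1)l$ for some $l\geq0$. The row $l=0$ is $A^{\otimes n}$, and the image of the differential from the row $l=1$ is the ideal generated by the classes $\Delta_{ab}$. Now $p+q\equiv-l\pmod t$, and $p+q\leq t^2$ forces $l<t$. So only $l=0$ occurs in total degree $t^2$, and only $l=1$ occurs in total degree $t^2-1$. Hence $V[n]=H^{t^2}(\PConf^nM,\Q)$ is the degree $t^2$ part of $A^{\otimes n}/(\Delta_{ab})$.

Let $K\subseteq V$ be spanned by the monomials containing $\omega$. Then $V/K=\Ind(U)$, where $U$ is the quotient of $H^{\otimes t}$ by the tensors having $\delta$ in some pair of positions. In particular, $\Gamma V\subseteq K$. We take $c=\dim U$, and it remains to compute $K$.

Multiplying $\Delta_{ab}$ by $\omega_a$, and by $x_a$ for $x\in H$, gives the relations $\omega_a\omega_b=0$ and $\omega_ax_b=-x_a\omega_b$. So $K$ is spanned by monomials with one factor $\omega$ and $t-2$ factors from $H$, and these monomials are alternating in their $t-1$ nonunit factors. Thus $K$ is generated by the single element $\kappa=e_1\otimes\cdots\otimes e_{t-2}\otimes\omega$, and $K[t-1]=\Q\kappa$.

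Let $y\in A^{\otimes t}$ be the antisymmetrization of $1\otimes e_1\otimes\cdots\otimes e_{t-2}\otimes\omega$. Every multiple of $\Delta_{ab}$ is fixed by the transposition $(a\,b)$, and so is killed by antisymmetrization. Hence $y\neq 0$ in $V[t]$. On the other hand, $y\otimes 1$ is the antisymmetrization of $1\otimes e_1\otimes\cdots\otimes e_{t-2}\otimes\Delta$ in the first $t$ positions, so it vanishes in $V[t+1]$. Therefore $\Gamma V\neq0$.

By Theorem~\ref{thm:structure}, $\Gamma V\cong I(W_0)$, which has dimension $\dim W_0>0$ at both $[t-1]$ and $[t]$. Since $\Gamma V[t-1]\subseteq\Q\kappa$, we conclude that $\dim W_0=1$ and $\kappa\in\Gamma V$. So $K=\Gamma V$ is one-dimensional at $[t-1]$ and $[t]$, and zero elsewhere.
\end{proof}

\section{The zeros of a family of vector fields}\label{sec:zeros}

The relations \eqref{T1} and \eqref{T2} come from a fiberwise Poincar\'e--Hopf theorem. This description of the transfer goes back to \cite{BG,BM,Dold}. In ordinary cohomology it can be set up directly, and we do so here.

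\subsection{Set-up}
Let $\pi\colon E\to B$ be a bundle with fiber $M$ and structure group $\mathrm{Diff}(M)$, over a metrizable base. Let $T_\pi$ be its vertical tangent bundle, and let $k^w$ be the orientation local system of $T_\pi$. Cohomology has coefficients in $k$ unless others are shown. Integration along the fiber is a map
\[
\pi_!\colon H^{i+d}(E;k^w)\to H^i(B)
\]
that commutes with base change and satisfies $\pi_!(\pi^*z\cup x)=z\cup\pi_!x$. Fix a continuous family of Riemannian metrics on the fibers; pullbacks of $E$ will carry the pulled-back metrics.

A \emph{vector field} is a continuous section $\xi$ of $T_\pi$. Write $Z(\xi)\subseteq E$ for its zero set. A \emph{block} of zeros is a subset $K\subseteq Z(\xi)$ that is both open and closed in $Z(\xi)$. If $\sigma$ is a section of $\pi$, we say that $\xi$ is \emph{radial along $\sigma$} if, on some neighborhood of $\sigma(B)$, it is the field $v\mapsto v$ in the exponential coordinates centered at $\sigma$. In that case $\sigma(B)$ is a block.

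\subsection{The index of a block}
Let $K$ be a block, and let $y\in H^i(N)$ be a class on an open neighborhood $N$ of $K$. Shrink $N$ so that it contains no other zeros. Pulling back the Thom class of $T_\pi$ along $\xi$ gives $e_K\in H^d(N,N\setminus K;k^w)$. Define $\ind(\xi,K,y)\in H^i(B)$ to be the image of $y\cup e_K$ under
\[
H^{i+d}(N,N\setminus K;k^w)\cong H^{i+d}(E,E\setminus K;k^w)\to H^{i+d}(E;k^w)\xrightarrow{\;\pi_!\;}H^i(B).
\]
The first map is excision, which applies because $K$ is closed in $E$. By construction, the index is linear in $y$, is unchanged when $N$ shrinks, and commutes with base change.

\begin{lem}\label{lem:index}
The index has the following properties.
\begin{enumerate}[(a)]
\item For disjoint blocks, $\ind(\xi,K\sqcup K',y)=\ind(\xi,K,y)+\ind(\xi,K',y)$.
\item For $z\in H^i(B)$, we have $\ind(\xi,Z(\xi),\pi^*z)=\chi\cdot z$.
\item If $\xi$ is radial along $\sigma$, then $\ind(\xi,\sigma(B),y)=\sigma^*y$.
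\end{enumerate}
\end{lem}
\begin{proof}
For (a), take $N$ to be a disjoint union of neighborhoods of $K$ and $K'$.

For any block $K$ we have $\ind(\xi,K,\pi^*z)=z\cup\ind(\xi,K,1)$, and the class $\ind(\xi,K,1)\in H^0(B)$ can be computed one fiber at a time. For $K=Z(\xi)$ it is the Euler number of $TM$, which is $\chi$. This gives (b).

For (c), take $N$ to be a fiberwise tubular neighborhood of $\sigma(B)$, so that $y=\pi^*\sigma^*y$ on $N$. Then use the same formula and the fact that the field $v\mapsto v$ has index $1$ at the origin.
\end{proof}

\subsection{The transfer for a punctured bundle}
Let $(\sigma_s)_{s\in S}$ be finitely many pairwise disjoint sections of $\pi$, and let $\Lambda_S\subseteq E$ be the union of their images. Using cutoff functions supported in disjoint neighborhoods of the sections, we can choose a vector field $\xi$ that is radial along all of them. Then $Z(\xi)\setminus\Lambda_S$ is a block, and $E\setminus\Lambda_S$ is an open neighborhood of it.

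\begin{defn}
The \textbf{transfer} $\tr_S\colon H^i(E\setminus\Lambda_S)\to H^i(B)$ is given by
\[
\tr_S(y)=\ind\big(\xi,\,Z(\xi)\setminus\Lambda_S,\,y\big).
\]
\end{defn}

\begin{prop}\label{prop:transfer}
The map $\tr_S$ is independent of $\xi$ and commutes with base change. Moreover:
\begin{enumerate}[(a)]
\item $\tr_S(\pi^*z)=(\chi-|S|)\,z$ for all $z\in H^i(B)$;
\item if $\sigma_b$ is a further section disjoint from $\Lambda_S$, then for all $y\in H^i(E\setminus\Lambda_S)$,
\[
\tr_S(y)=\tr_{S\cup b}\big(y|_{E\setminus\Lambda_{S\cup b}}\big)+\sigma_b^*y.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Given two choices $\xi_0$ and $\xi_1$, the field $(1-\lambda)\xi_0+\lambda\xi_1$ on $E\times[0,1]\to B\times[0,1]$ is radial along each section $\sigma_s\times\id$. It defines a class in $H^i(B\times[0,1])$ whose restrictions to the two ends are the two candidates for $\tr_S(y)$. So these are equal. Compatibility with base change follows by pulling back $\xi$.

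For (a), decompose $Z(\xi)$ into $Z(\xi)\setminus\Lambda_S$ and the $|S|$ sections, and apply Lemma~\ref{lem:index}. For (b), choose $\xi$ radial along $\sigma_b$ as well, so that it computes both transfers. Then apply Lemma~\ref{lem:index} to the decomposition
\[
Z(\xi)\setminus\Lambda_S=\big(Z(\xi)\setminus\Lambda_{S\cup b}\big)\sqcup\sigma_b(B).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For a bundle $E\to B$ as in \S\ref{sec:zeros}, let $\PConf^S(E/B)$ be the space of pairs consisting of a point of $B$ and an injection of $S$ into the fiber over it. Theorem~\ref{thm:main} is the case of the next result in which $B$ is a point.

\begin{thm}\label{thm:families}
Let $M$ satisfy \eqref{assume}, and let $E\to B$ be a bundle with fiber $M$ and structure group $\mathrm{Diff}(M)$ over a finite CW complex. For every field $k$ and every $i$, the $\FI$-module $V=H^i(\PConf^\bullet(E/B),k)$ is finitely generated and extends to a $\T_\chi$-module. In characteristic zero it satisfies (a) and (b) of Theorem~\ref{thm:main}.
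\end{thm}
\begin{proof}
Write $B_S=\PConf^S(E/B)$, and let $E_S\to B_S$ be the pullback of $E$. It has tautological disjoint sections indexed by $S$. For $a\notin S$, the complement $E_S\setminus\Lambda_S$ is $B_{S\cup a}$, and its projection to $B_S$ induces $\iota_a$. Define
\[
\tau_a=\tr_S\colon H^i(B_{S\cup a})\to H^i(B_S).
\]
Relation \eqref{T0} is base change along a relabeling. Relation \eqref{T1} is Proposition~\ref{prop:transfer}(a).

For \eqref{T2}, let $y\in H^i(B_{S\cup a})$, and let $y'$ be its pullback to $E_{S\cup b}\setminus\Lambda_S$. A point of this space is a configuration labeled by $S\cup b$ together with a point $a$, which avoids the points labeled by $S$ but may coincide with $b$. Base change along $B_{S\cup b}\to B_S$ gives $\iota_b\tau_ay=\tr_S(y')$. The restriction of $y'$ to the locus where $a$ and $b$ differ is $\iota_by$, and its pullback along $\sigma_b$ is $r_{a,b}\,y$. So Proposition~\ref{prop:transfer}(b) reads
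\[
\iota_b\tau_ay=\tau_a\iota_by+r_{a,b}\,y,
\]
which is \eqref{T2}.

When $B$ is a point, $V$ is generated in bounded degree by \cite[Application A]{CMNR}, which does not assume orientability. Each $V[n]$ is finite-dimensional, so $V$ is finitely generated. In general, the skeleta of $B$ give a spectral sequence of $\FI$-modules in which $E_1^{p,q}$ is a sum of copies of $H^q(\PConf^\bullet M,k)$, one for each $p$-cell. Finite generation then follows from (F1). The last sentence of the theorem follows from Theorem~\ref{thm:structure}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Mgn} on moduli of curves]
Let $M$ be a closed oriented surface of genus $g\geq 2$. By \cite{EE}, $B\mathrm{Diff}^+(M)$ is a classifying space for the mapping class group, and so it has a CW model with finite skeleta \cite{Ivanov}. The fiberwise configuration spaces of the universal bundle are classifying spaces for the pure mapping class groups. Their rational cohomology is therefore the $\FI$-module $H^*(\mathcal{M}_{g,\bullet},\Q)$. Restricting the bundle to the $(i+1)$-skeleton does not change $H^i$. Now apply Theorem~\ref{thm:families} with $\chi=2-2g<0$.
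\end{proof}

\section{Proof of Theorem \ref{thm:N}}\label{sec:N}

Suppose first that the extension to $\ncFin$ exists. A morphism $[2]\to[1]$ is left inverse to both injections $[1]\to[2]$, and it acts by a ring homomorphism. So the composite
\[
H^*(M)\otimes H^*(M)\to H^*(\PConf^2M)\to H^*(M)
\]
is the cup product. The first map kills the diagonal class, while the cup product sends it to $\chi$ times the orientation class. Hence $\chi=0$ in $k$.

For the rest of the section, assume that $\chi=0$ in $k$. A nowhere-vanishing vector field is a section of the unit tangent bundle. We replace the section by a splitting of the Gysin sequence.

\subsection{Spaces of clusters}
Fix a Riemannian metric on $M$, and a positive number $R$ smaller than its injectivity radius. Let
\[
D=\{(x,x')\in M^2: 0<\dist(x,x')<R\}.
\]
The first projection $D\to M$ is fiber homotopy equivalent to the unit tangent bundle, whose Euler class vanishes over $k$. So there is a class $\gamma\in H^{d-1}(D)$ restricting to the positive generator on each fiber. If $\nu$ is the involution that exchanges $x$ and $x'$, then $(-1)^d\nu^*\gamma$ has the same property. When $\chr k\neq 2$ we average the two, and so assume that $\nu^*\gamma=(-1)^d\gamma$.

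For a configuration $p$, let $\epsilon(p)$ be one tenth of the minimum of $R$ and the distances between distinct points of $p$. For a map of finite sets $f\colon S\to T$, put
\[
Y_f=\big\{(p,q)\in\PConf^TM\times\PConf^SM:\ \dist(q_s,p_{f(s)})<\epsilon(p)\text{ for all }s\in S\big\},
\]
with projections $\pi_f(p,q)=p$ and $\kappa_f(p,q)=q$. Then $\pi_f$ is a bundle with fiber $\prod_{u\in T}\PConf^{f^{-1}(u)}\R^d$. Replacing $\epsilon(p)$ by $2\epsilon(p)$ gives a larger bundle $Y_f'$. The inclusion $Y_f\subseteq Y'_f$ is a fiber homotopy equivalence, and we use it to identify their cohomology. For distinct $a,b$ in the same fiber of $f$, let $\gamma_{ab}\in H^{d-1}(Y_f)=H^{d-1}(Y_f')$ be the pullback of $\gamma$ along $(q_a,q_b)$.

\begin{lem}\label{lem:phi}
Let $f\colon S\to T$ be a morphism of $\ncFin$. There is a unique homomorphism of graded algebras $\varphi_f\colon H^*(Y_f)\to H^*(\PConf^TM)$ such that $\varphi_f\pi_f^*=\id$, and $\varphi_f(\gamma_{ab})=0$ whenever $a<b$ in a fiber of $f$.
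\end{lem}
\begin{proof}
For an ordered set, call a monomial $\gamma_{a_1b_1}\cdots\gamma_{a_rb_r}$ \emph{admissible} if $a_j<b_j$ for all $j$ and $b_1<\cdots<b_r$. By \cite{Arnold,Cohen}, the admissible monomials restrict to a basis for the cohomology of the configuration space of $\R^d$. By Leray--Hirsch, $H^*(Y_f)$ is free over $H^*(\PConf^TM)$ on the products of one admissible monomial for each fiber of $f$. This proves uniqueness.

For existence, suppose first that $T$ is a point. Let $\varphi_f$ extract the coefficient in $H^*(M)$ of the empty monomial. To see that $\varphi_f$ is multiplicative, it suffices to show that it kills the product of any two nonempty admissible monomials. Such a product has degree at least $2d-2$, and $H^*(M)$ vanishes above degree $d$. This settles every case except that of a product of two generators when $d=2$.

In that case $\chr k\neq 2$, so $\gamma_{ab}=\gamma_{ba}$ and $\gamma_{ab}^2=0$. A product of two distinct generators is admissible up to sign, unless it is $\pm\gamma_{ac}\gamma_{bc}$ with $a<b<c$. On the space of clusters labeled by $\{a,b,c\}$, consider
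\[
\theta=\gamma_{ab}\gamma_{bc}+\gamma_{bc}\gamma_{ac}+\gamma_{ac}\gamma_{ab}.
\]
It vanishes on the fibers by Arnol'd's relation, so $\theta=z+z_1\gamma_{ab}+z_2\gamma_{bc}+z_3\gamma_{ac}$ with $z\in H^2(M)$ and $z_j\in H^1(M)$. Exchanging $a$ and $b$ negates $\theta$, fixes $z$, and permutes the three generators. So $z=0$. Pulling back to $Y_f$, we find $\varphi_f(\theta)=0$. The first and third terms of $\theta$ are admissible up to sign, so $\varphi_f$ kills the second term too.

For general $T$, let $f_u\colon f^{-1}(u)\to\{u\}$ be the restrictions of $f$. The inclusion $Y_f\subseteq\prod_uY_{f_u}$ covers $\PConf^TM\subseteq M^T$. Comparing bases, we get an isomorphism of algebras
\[
H^*(Y_f)\cong H^*(\PConf^TM)\otimes_{H^*(M^T)}\bigotimes_{u\in T}H^*(Y_{f_u}).
\]
Take $\varphi_f=\id\otimes\bigotimes_u\varphi_{f_u}$.
\end{proof}

\subsection{The action of $\ncFin$}
For a morphism $f\colon S\to T$ of $\ncFin$, define the algebra homomorphism
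\[
f_*=\varphi_f\circ\kappa_f^*\colon H^*(\PConf^SM)\to H^*(\PConf^TM).
\]
If $f$ is injective, sliding each $q_s$ along a geodesic to $p_{f(s)}$ shows that $f_*$ is the usual $\FI$-action. Since each $H^i$ is finitely generated over $\FI$, it will be finitely generated over $\ncFin$. If $\chr k\neq 2$, then $\gamma_{ba}=\pm\gamma_{ab}$, so $f_*$ does not depend on the orders of the fibers. The following proposition therefore completes the proof of Theorem~\ref{thm:N}.

\begin{prop}
For morphisms $f\colon S\to T$ and $g\colon T\to U$ of $\ncFin$, we have $(gf)_*=g_*f_*$.
\end{prop}
\begin{proof}
Let $X$ be the space of triples $(o,p,q)$ with $(o,p)\in Y_g$, $q\in\PConf^SM$, and
\[
\dist(q_s,p_{f(s)})<\min(\epsilon(o),\epsilon(p))\quad\text{for all }s\in S.
\]
Forgetting $o$ gives a map $j\colon X\to Y_f$, and forgetting $p$ gives a map $m\colon X\to Y'_{gf}$. They satisfy $\kappa_fj=\kappa_{gf}m$.

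The bundle $X\to Y_g$ is fiber homotopy equivalent to the pullback of $\pi_f$ along $\kappa_g$. So Leray--Hirsch gives
\[
H^*(X)\cong H^*(Y_g)\otimes_{H^*(\PConf^TM)}H^*(Y_f).
\]
Let $\psi=\varphi_g\circ(\id\otimes\varphi_f)\colon H^*(X)\to H^*(\PConf^UM)$. This is an algebra homomorphism, and $\psi j^*=\varphi_g\kappa_g^*\varphi_f$.

We claim that $\psi m^*=\varphi_{gf}$. Certainly $\psi m^*\pi_{gf}^*=\id$. By Lemma~\ref{lem:phi}, it remains to check that $\psi m^*\gamma_{ab}=0$ when $a<b$ in a fiber of $gf$. There are two cases.

If $f(a)=f(b)$, then $a<b$ in a fiber of $f$. Here $m^*\gamma_{ab}=j^*\gamma_{ab}$, and $\varphi_f$ kills $\gamma_{ab}$.

Otherwise $f(a)<f(b)$ in a fiber of $g$. Slide $q_a$ and $q_b$ along geodesics to $p_{f(a)}$ and $p_{f(b)}$. The two points stay in disjoint balls, and within distance $4\epsilon(o)<R$ of each other, so this is a homotopy of maps $X\to D$. Hence $m^*\gamma_{ab}$ is the pullback of $\gamma_{f(a)f(b)}\in H^*(Y_g)$, which $\varphi_g$ kills.

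This proves the claim, and therefore
\[
(gf)_*=\psi m^*\kappa_{gf}^*=\psi j^*\kappa_f^*=\varphi_g\kappa_g^*\varphi_f\kappa_f^*=g_*f_*.\qedhere
\]
\end{proof}

\end{document}
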